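\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Provably Convergent Differential Evolution VQE for Crypto-currency Arbitrage. Quantum Optimization without spurious local minima.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Inconsistent exchange rates allow profitable cycles of trades between crypto-currencies. Carrascal et al.\ searched for the best cycles among $n$ currencies with a Variational Quantum Eigensolver (VQE) on $n^2$ qubits, and observed that differential evolution (DE) reaches the optimum on examples with $n\le5$. We give a DE-VQE that provably reaches it for every $n$, on $2\lceil\log_2n\rceil+2$ qubits and with $O(n^2)$ gates. Its energy has no spurious local minima. If the log-rates are bounded by $W$ and the best trading plan leads the second by $\Delta$, a safeguarded DE returns the best plan in $O(n^3\log(2+nW/\Delta))$ generations. The accuracy required of the energy estimates depends only on $n$. We also prove that a better ansatz cannot repair the usual encodings. For every exact Ising encoding and every rate-independent ansatz with polynomially many parameters, some market has $2^{\Omega(n)}$ second-order stationary points that each lose at least half of the optimal log-profit. For the circuit of Carrascal et al.\ these points are strict local minima. All results are analytical, and no speed-up over classical algorithms is claimed.
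\end{abstract}

\section{Introduction}\label{sec:intro}

Wherever several currencies circulate together, their quoted prices can disagree. A trader who converts one currency into a second, then into a third, and finally back into the first may end with more than the starting amount. This is cyclic arbitrage. Crypto-currency exchanges list many assets whose pairs are quoted separately, so there are many cycles to compare. We consider trades made within one exchange, with fees included in the rates.

Carrascal, Roman, Botella and del Barrio \cite{carrascal} wrote this problem as an Ising Hamiltonian on $n^2$ qubits and minimized it with VQE. The local optimizer COBYLA often stopped at inferior solutions, whereas DE found the optimum for three, four and five currencies. Their evidence is experimental. It leaves open whether convergence persists in larger markets and whether another circuit would remove the local minima. They name the reduction of qubits and of generations as future work.

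We address these questions for the same optimization model. Our main result, Theorem~\ref{thm:main}, is a DE-VQE on logarithmically many qubits that reaches the optimum with polynomially many generations and shots. It rests on a new encoding whose landscape has no traps (Theorem~\ref{thm:free}). Theorems~\ref{thm:many} and~\ref{thm:count} show why the encoding has to change. With an encoding of the usual kind, polynomially many parameters leave exponentially many traps, and removing all of them takes at least $(n-1)!$ parameters.

Section~\ref{sec:sota} reviews earlier work.
Section~\ref{sec:vqe} fixes the VQE terminology.
Section~\ref{sec:model} states the arbitrage model.
Section~\ref{sec:traps} proves that its usual encodings have many traps.
Section~\ref{sec:encoding} builds the new encoding.
Section~\ref{sec:de} proves the convergence of DE.
Section~\ref{sec:five} returns to the case of five currencies, and Section~\ref{sec:conclusion} concludes.

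\section{State of the art}\label{sec:sota}

In 2007, Soon and Ye modelled currency arbitrage as a binary program \cite{soon}. In 2016, Rosenberg recast it as a quadratic unconstrained binary optimization (QUBO) problem \cite{rosenberg}. After the DE-VQE study \cite{carrascal}, Deshpande et al.\ tried annealing and QAOA, and reported that QAOA was caught in local minima \cite{deshpande}. Mazzei et al.\ tested a newer annealer \cite{mazzei}. In 2026, Reinhardt and Hauser encoded a different variant, one cycle of length at most $K$ through a given currency, with $(n-1)(K-1)$ variables \cite{reinhardt}. They proved that their penalty weights suffice, and they reweighted the rates once to lower the precision required. These encodings use $\Omega(n)$ qubits, and their solvers are heuristic.

The landscapes of variational algorithms have been studied more generally. Fa\'ilde et al.\ showed numerically that DE avoids local minima in spin models \cite{failde}. Training is NP-hard \cite{bittel}, even locally \cite{koh}, and poor local minima abound in certain quantum neural networks \cite{youwu} and random circuits \cite{anschuetz}. The closest precedent for our lower bounds is the work of Lee et al.\ on MaxCut \cite{lee}. Within a family of commuting circuits, they removed all local optima with $2^{n-1}-1$ parameters and argued that polynomially many cannot suffice unless $\mathsf P=\mathsf{NP}$. Our bounds are unconditional, allow any rate-independent circuit, and concern a problem in $\mathsf P$. They are continuous counterparts of classical hard instances for local search \cite{papadimitriou}.

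On the positive side, You et al.\ proved convergence of VQE when the number of parameters is polynomial in the dimension of the relevant Hilbert space \cite{you}. Tan et al.\ stored many variables in few qubits by means of an address register and a flag qubit \cite{tan}, an idea that we reuse. There are also variational methods for semidefinite programs, with convergence to stationary points \cite{patel}, for other constrained programs \cite{le}, and for assignment problems \cite{mastroianni}. To our knowledge, no earlier variational method for arbitrage or assignment combines logarithmically many qubits with a polynomial bound on the shots needed to obtain the exact optimum.

Our construction borrows three classical ideas. Squaring-type parametrizations preserve the good landscape of a convex problem \cite{levin}. A population heuristic can be safeguarded by coordinate polls, as Vaz and Vicente did for particle swarms \cite{vaz}. Assignment costs can be refined in stages through dual prices, as in cost scaling \cite{gabow}.

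\section{Variational Quantum Eigensolver (VQE)}\label{sec:vqe}

A VQE \cite{peruzzo} consists of a Hamiltonian $H$ on finitely many qubits and an ansatz, which is a twice continuously differentiable family of unit vectors $\ket{\psi(\theta)}$ with $\theta\in\mathbb R^d$. A classical optimizer receives estimates of
\begin{equation}
E(\theta)=\bra{\psi(\theta)}H\ket{\psi(\theta)}
\end{equation}
and tries to minimize this energy. A point is \emph{second-order stationary} if $\nabla E=0$ and $\nabla^2E\succeq0$ there. A \emph{trap} is a second-order stationary point that is not a global minimizer of $E$. Every non-global local minimum is a trap, and a trap with positive definite Hessian is a strict local minimum.

\section{Arbitrage as an optimization problem}\label{sec:model}

\subsection{Formulation of the problem}

Let $n\ge2$. The cost $c_{ij}$ of the trade $i\to j$ is minus the logarithm of its exchange rate, and $c_{ii}=0$. We call the matrix $c$ a \emph{market}. The model of \cite{carrascal} selects trades so that each currency is sold as often as it is bought, and at most once. Such a \emph{plan} is a union of disjoint cycles. It is therefore a permutation $\sigma$, whose fixed points are the unused currencies. The task is to attain
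\begin{equation}\label{eq:model}
\opt(c)=\min_\sigma c(\sigma),\qquad c(\sigma)=\sum_{i}c_{i\sigma(i)} .
\end{equation}
The log-profit of $\sigma$ is $-c(\sigma)$. We use the same notation for any real $n\times n$ matrix. We say that the matrix has \emph{gap at least} $\Delta>0$ if all permutations but one cost at least $\opt(c)+\Delta$.

Problem \eqref{eq:model} is the linear assignment problem, which a classical computer solves in $O(n^3)$ operations \cite{burkard}. The local minima met by VQE thus come from the variational formulation and not from the hardness of the model.

\subsection{QUBO transformation and exact encodings}\label{sec:qubo}

For the lower bounds we fix the scale by taking markets in the box $|c_{ij}|\le1$. Any other bound is equivalent after rescaling.

\begin{definition}
An \emph{exact encoding} consists of a Hamiltonian $H(c)$ that is affine in $c$, an ansatz that does not depend on $c$, and a point $\theta_\sigma$ for each plan, with the following property. For every market in the box, $\ket{\psi(\theta_\sigma)}$ is a ground state of $H(c)$ if and only if $\sigma$ is optimal.

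The encoding is \emph{Ising} if $H(c)$ is diagonal in the computational basis. It is \emph{regular} if the ground state is nondegenerate whenever the optimal plan is unique, and if at each $\theta_\sigma$ no directional derivative $\partial_w\psi$ with $w\ne0$ is a multiple of $\psi$.
\end{definition}

The definition puts no limit on the qubits, the depth or the order of the interactions. It includes constraint-preserving circuits, by restricting $H(c)$ to the feasible subspace.

The QUBO of \cite{carrascal} has $Q=n^2$ bits, one for each trade and one slack bit for each currency. With a fixed penalty weight above $n^2$, every infeasible string has positive energy, so the ground states are the optimal plans. The ansatz is a layer of $R_y$ gates, the CNOT ring $Q\to1,\,1\to2,\dots,Q-1\to Q$, and a second $R_y$ layer. It has $d=2n^2$ parameters, and it prepares the string $z$ when the first angles are $0$ and the second are $\pi z$. This is an exact Ising encoding.

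It is also regular. Let $e_a$ be the string with a single one in position $a$, and let $\Lambda$ be the linear map of the ring. At the point just described, the partial derivatives of the state are $\pm\frac12\ket{z\oplus\Lambda e_a}$ and $\pm\frac12\ket{z\oplus e_a}$. Here $\Lambda e_a=e_a\oplus\dots\oplus e_Q$ for $a<Q$, and $\Lambda e_Q=e_1\oplus\dots\oplus e_{Q-1}$. These $2Q$ basis states differ from each other and from $\ket z$.

\section{Quantum computing for arbitrage: many local minima}\label{sec:traps}

Fix an integer $b$ with $2\le b\le n/2$, and put $k=\lfloor n/b\rfloor$ and $\varepsilon=1/(2b)$. Choose disjoint directed cycles $C_1,\dots,C_k$ of length $b$ uniformly at random. In the \emph{planted market}, their trades cost $-\varepsilon$ and all other trades cost $1$. The optimal plan executes all $k$ cycles. Write $(m)_j=m(m-1)\cdots(m-j+1)$.

\begin{theorem}\label{thm:many}
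Consider an exact Ising encoding with $d$ parameters, and let $p=1/(\lceil n/2\rceil-1)_{b-1}$. With probability at least $1-10dp$, the energy of the planted market has at least $2^{k-2}$ traps $\theta_\sigma$ whose plans earn at most half of the optimal log-profit. If the encoding is regular, they are strict local minima.
\end{theorem}

If $d\le n^\alpha$ for a constant $\alpha$, the choice $b=\lfloor\alpha\rfloor+2$ gives $2^{\Omega(n)}$ traps with probability tending to one.

\begin{proof}
Fix $S\subset\{1,\dots,k\}$ with $|S|\le k/2$, and condition on the cycles $C_j$ with $j\in S$. Let $\sigma$ be the plan that executes just these cycles. It earns at most half of the optimum. We show that $\theta_\sigma$ is a trap with probability at least $1-5dp$.

\emph{The Hessian.} Let $K_\sigma$ be the set of markets in the box for which $\sigma$ is optimal. Let $c^\sigma$ have cost $-\varepsilon$ on the trades of $\sigma$ and cost $1$ on all other trades. Then $\sigma$ is the unique optimum of $c^\sigma$, so $K_\sigma$ has nonempty interior.

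Write $H(c)=\sum_zh_z(c)\ket z\!\bra z$. For $z$ in the support of $\psi(\theta_\sigma)$, the affine functions $h_z$ all equal the ground energy on $K_\sigma$. They are therefore one function $h$. Put $g_z=h_z-h$, so that $g_z\ge0$ on $K_\sigma$ and
\[
E(\theta)=h(c)+\sum_zg_z(c)\,|\psi_z(\theta)|^2 .
\]
Only strings with $\psi_z(\theta_\sigma)=0$ contribute to this sum. Hence the gradient at $\theta_\sigma$ vanishes for every $c$, and the Hessian there is
\begin{equation}\label{eq:hessian}
M(c)=\sum_zg_z(c)A_z,\qquad w^{\mathsf T}A_zw=2|\partial_w\psi_z(\theta_\sigma)|^2\ge0 .
\end{equation}
The matrix $M_0=M(c^\sigma)$ is positive semidefinite. It is positive definite if the encoding is regular.

\emph{Comparison of the two markets.} Let $c$ now be the planted market. Call a fixed affine function $\varphi$ \emph{stable} if there is a random variable $\rho\ge0$ with
\begin{equation}\label{eq:stable}
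\varphi(c)\ge\varepsilon\varphi(c^\sigma)-\rho,\qquad \mathbb E\rho\le\tfrac52\,\varepsilon p\,\varphi(c^\sigma).
\end{equation}
Nonnegative combinations of stable functions are stable. By the affine form of Farkas' lemma \cite{schrijver}, an affine function that is nonnegative on $K_\sigma$ is a nonnegative combination of the constant $1$ and of the functions that define $K_\sigma$. These are $1\pm c_{ij}$ and $c(\tau)-c(\sigma)$, where $\tau$ ranges over the plans. The functions $1$ and $1\pm c_{ij}$ are stable with $\rho=0$, because $-\frac14\le c_{ij}\le c^\sigma_{ij}\le1$ and $\varepsilon\le\frac14$.

Consider $\varphi(c)=c(\tau)-c(\sigma)$. Let $U$ be the set of currencies unused by $\sigma$, and let $T$ be the set of trades in the remaining planted cycles. Let $\kappa$ count the trades of $\tau$ that are not in $\sigma$. Let $t$ count the trades of $\tau$ in $T$, and let $\nu$ count the cycles of $T$ that $\tau$ contains entirely. Then
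\[
\varphi(c^\sigma)\ge\kappa,\qquad \varphi(c)=\varphi(c^\sigma)-(1+\varepsilon)t .
\]
Outside the $\nu$ complete cycles, the trades of $\tau$ in $T$ form maximal paths of at most $b-1$ trades. Each path is followed in $\tau$ by a trade that starts in $U$ and lies in neither $T$ nor $\sigma$. Different paths give different trades. Therefore $\kappa-t\ge(t-b\nu)/(b-1)$, which rearranges to $t\le(1-1/b)\kappa+\nu$. Since $(1+\varepsilon)(1-1/b)\le1-\varepsilon$, we obtain
\[
\varphi(c)\ge\varepsilon\varphi(c^\sigma)-(1+\varepsilon)\nu .
\]
The set $U$ has $m\ge\lceil n/2\rceil$ elements. It carries $(m)_b/b$ directed cycles of length $b$, of which at most $m/b$ are planted. By symmetry, each is planted with probability at most $1/(m-1)_{b-1}\le p$. The plan $\tau$ contains at most $\kappa/b$ such cycles, so $\mathbb E\nu\le2\varepsilon p\kappa$. Thus \eqref{eq:stable} holds with $\rho=(1+\varepsilon)\nu$. We conclude that every $g_z$ is stable, with some variable $\rho_z$.

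\emph{From scalars to matrices.} Put $Y=\sum_z\rho_zA_z\succeq0$. By \eqref{eq:hessian} and \eqref{eq:stable},
\[
M(c)\succeq\varepsilon M_0-Y,\qquad \mathbb EY\preceq\tfrac52\,\varepsilon p\,M_0 .
\]
In particular, $Y$ vanishes on $\ker M_0$ almost surely. On the range of $M_0$, the trace of $M_0^{-1/2}YM_0^{-1/2}$ has mean at most $\frac52\varepsilon pd$. By Markov's inequality, it exceeds $\varepsilon/2$ with probability at most $5dp$. Otherwise $M(c)\succeq\frac\varepsilon2M_0$. Since $\sigma$ is not optimal and the ansatz reaches the ground energy, $\theta_\sigma$ is then a trap. In the regular case it is a strict local minimum.

\emph{Counting.} There are at least $2^{k-1}$ admissible sets $S$. They give distinct plans, and exactness makes the points $\theta_\sigma$ distinct. The expected fraction of sets for which the conclusion fails is at most $5dp$. That fraction exceeds one half with probability at most $10dp$.
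\end{proof}

The theorem does not apply to circuits that contain the rates, such as QAOA. It describes the landscape, and it does not by itself bound the running time of a global optimizer.

\section{A logarithmic encoding without traps}\label{sec:encoding}

In an exact encoding, one fixed state represents a plan in all the markets where that plan is optimal. We give up this property. Our minimizer moves with the rates, and the plan is read from its largest entries.

\subsection{Ansatz and Hamiltonian}

Let $q=\lceil\log_2n\rceil$ and $N=2^q$. We use two address registers of $q$ qubits, with basis states labelled $1,\dots,N$, and two flag qubits. There are $n^2$ angles $\theta_{ij}$, and we set $\theta_{ij}=0$ when $i>n$ or $j>n$. The ansatz is
\begin{equation}\label{eq:ansatz}
\ket{\psi(\theta)}=\frac1N\sum_{i,j=1}^N\ket{i,j}\otimes\Big(\cos\frac{\theta_{ij}}2\ket0+\sin\frac{\theta_{ij}}2\ket1\Big)^{\otimes2}.
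\end{equation}
It is prepared by $2q$ Hadamard gates and two uniformly controlled $R_y$ gates. Each of the latter takes $N^2$ CNOT gates and $N^2$ rotations \cite{mottonen}.

Let $\Pi=(\ket+\!\bra+)^{\otimes q}$. For an $n\times n$ cost matrix $a$ and a weight $\lambda>0$, define
\begin{equation}\label{eq:ham}
\begin{aligned}
H_a=\lambda nI&+2N^2\sum_{i,j\le n}(a_{ij}-2\lambda)\ket{i,j}\!\bra{i,j}\otimes\ket1\!\bra1\otimes I\\
&+2\lambda N^3\,(I\otimes\Pi+\Pi\otimes I)\otimes\ket{11}\!\bra{11}.
\end{aligned}
\end{equation}
The first line is measured in the computational basis. The second is measured after Hadamard gates on the address registers.

Put $x_{ij}=1-\cos\theta_{ij}\in[0,2]$, and let $r_i$ and $s_j$ be the row and column sums of $x$. The probability of finding the address $(i,j)$ with the first flag set is $x_{ij}/(2N^2)$. The \emph{amplitude} of that address with both flags set is $x_{ij}/(2N)$. The projector $I\otimes\Pi\otimes\ket{11}\!\bra{11}$ therefore has expectation $\sum_ir_i^2/(4N^3)$, and likewise for the columns. It follows that $E(\theta)=f_a(x)$, where
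\begin{equation}\label{eq:f}
f_a(x)=\ip ax+\frac\lambda2\sum_i(r_i-1)^2+\frac\lambda2\sum_j(s_j-1)^2
\end{equation}
and $\ip ax=\sum_{ij}a_{ij}x_{ij}$. Define the \emph{prices} and the gradient of $f_a$ by
\begin{equation}\label{eq:prices}
u_i=\lambda(1-r_i),\qquad v_j=\lambda(1-s_j),\qquad G_{ij}=a_{ij}-u_i-v_j .
\end{equation}
With $y=(u,v)$, the penalty in \eqref{eq:f} equals $\|y\|^2/(2\lambda)$. To \emph{decode} $\theta$, we send each currency $i$ to the $j$ that maximizes $x_{ij}$.

\subsection{The landscape}

\begin{lemma}\label{lem:dual}
Let $a$ have entries in $[0,B]$, and let $x\ge0$.
\begin{enumerate}
\item[(i)] $f_a(x)\ge\opt(a)-nB^2/\lambda$.
\item[(ii)] If $a$ has optimum $\sigma$ and gap at least $\Delta$, then for every $i$,
\[
\Delta\,(1-x_{i\sigma(i)})\le f_a(x)-\opt(a)+n(B+\Delta)^2/\lambda .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Duality for the assignment problem \cite{burkard} gives $y^*=(u^*,v^*)$ with $u_i^*+v_j^*\le a_{ij}$, and with equality along an optimal $\sigma$. Then $u^*_{i'}-u^*_i\le a_{i'\sigma(i)}-a_{i\sigma(i)}\le B$. After moving a constant from $u^*$ to $v^*$, we have $u_i^*\in[0,B]$ and hence $|v_j^*|\le B$. So $\|y^*\|^2\le2nB^2$. Also,
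\[
\ip ax\ge u^*\cdot r+v^*\cdot s=\opt(a)-y^*\cdot y/\lambda .
\]
Adding $\|y\|^2/(2\lambda)$ and completing the square gives $f_a(x)\ge\opt(a)-\|y^*\|^2/(2\lambda)$.

(ii) Raise the entry $a_{i\sigma(i)}$ by $\Delta$. The optimum becomes $\opt(a)+\Delta$, and $f_a(x)$ grows by $\Delta x_{i\sigma(i)}$. Apply (i) to the new matrix.
\end{proof}

\begin{theorem}\label{thm:free}
For every $a$ and every $\lambda>0$, the energy defined by \eqref{eq:ansatz} and \eqref{eq:ham} has no traps. Suppose also that $|c_{ij}|\le W$, that $c$ has gap at least $\Delta$, that $a_{ij}=(c_{ij}+W)/(2nW)$, and that $\lambda\ge32n^2W/\Delta$. Then every second-order stationary point decodes to the optimal plan of $c$.
\end{theorem}

\begin{proof}
The first and second derivatives of $E$ in $\theta_{ij}$ are $G_{ij}\sin\theta_{ij}$ and $G_{ij}\cos\theta_{ij}+2\lambda\sin^2\theta_{ij}$. At a second-order stationary point we thus have $G_{ij}=0$ if $0<x_{ij}<2$, $G_{ij}\ge0$ if $x_{ij}=0$, and $G_{ij}\le0$ if $x_{ij}=2$. These conditions imply that $x$ minimizes the convex function $f_a$ on $[0,2]^{n\times n}$. The point is therefore a global minimizer of $E$.

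In the second statement, $a$ has entries in $[0,1/n]$ and gap at least $\Delta'=\Delta/(2nW)\le1$, and $\lambda\ge16n/\Delta'\ge32$. Comparing with the optimal permutation matrix gives $f_a(x)\le\opt(a)\le1$. Hence $r_i\le1+\sqrt{2/\lambda}\le5/4$. Lemma~\ref{lem:dual}(ii) with $B=1$ gives $x_{i\sigma(i)}\ge1-4n/(\lambda\Delta')\ge3/4$, which is more than half of $r_i$.
\end{proof}

\section{Differential Evolution Global Optimization}\label{sec:de}

The absence of traps does not yet bound the work. A DE population can stagnate, because a coordinate on which all individuals agree never changes again. In addition, the weight in Theorem~\ref{thm:free} grows as $1/\Delta$, so small profits would be hidden by shot noise. We make two changes to the method of \cite{carrascal}.

\subsection{The algorithm}

From now on we use the following values, which do not depend on the rates:
\begin{equation}\label{eq:constants}
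\lambda=32n,\qquad\gamma=\frac1\lambda,\qquad\eta=\frac{\gamma^2}{16\lambda},\qquad L=\lceil\log_2(2\pi\lambda^4)\rceil .
\end{equation}

The \emph{best1bin} strategy of DE \cite{storn} adds a scaled difference of two individuals to the best one, and crosses the result with a member of the population. Our first change is to keep an \emph{incumbent} $\theta$ in the role of the best individual, and to add \emph{probes} to every generation. A probe changes one angle of the incumbent by $\pm\pi2^{-\ell}$, with $0\le\ell\le L$. There are $2n^2(L+1)$ probes, and they can run in the same batch as the other circuits.

Our second change is to work in rounds. After each round we subtract the prices \eqref{eq:prices} from the costs, which shifts all plans by the same amount, and then multiply the costs by four. Entries above $2$ are clipped in the Hamiltonian, so the gap grows while the energy scale stays fixed.

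\begin{algorithm}[ht]
\caption{Safeguarded Differential Evolution Eigensolver.}\label{alg:de}
\begin{algorithmic}[1]
\Require A matrix $c$ with $|c_{ij}|\le W$, a number of rounds $R$, any population of $P$ angle vectors.
\Ensure A trading plan.
\State Set $a_{ij}\gets(c_{ij}+W)/(2nW)$.
\State Set the incumbent to $\theta_{ii}=\pi/2$ and $\theta_{ij}=0$ for $i\ne j$ (no trades).
\For{round $1,\dots,R$}
\State Set $\bar a_{ij}\gets\min(a_{ij},2)$ and use the Hamiltonian $H_{\bar a}$.
\Repeat
\State Form $P$ \emph{best1bin} trials and all the probes of the incumbent.
\State Estimate the energies of the incumbent, the population, the trials and the probes.
\State Update the population by the usual DE selection.
\State If the lowest estimate is more than $\eta/2$ below that of the incumbent, make the corresponding point the incumbent.
\Until{the incumbent was not replaced}
\State Set $a_{ij}\gets4(a_{ij}-u_i-v_j+\gamma)$, using the prices of the incumbent.
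\EndFor
\State Decode the incumbent.
\end{algorithmic}
\end{algorithm}

\subsection{Convergence}

We treat classical arithmetic as exact. The errors of the energy estimates may be statistical, systematic or adversarial.

\begin{theorem}\label{thm:main}
Let $c$ be a real $n\times n$ matrix with $|c_{ij}|\le W$ and gap at least $\Delta$, and let $R\ge1+\log_4(2nW/\Delta)$. Suppose that every energy estimate has error at most $\eta/8=\Theta(n^{-3})$. Then Algorithm~\ref{alg:de} returns the optimal plan. Each round takes at most $128\lambda^3+1=O(n^3)$ generations. Each generation takes $O(P+n^2\log n)$ estimates on $2\lceil\log_2n\rceil+2$ qubits.
\end{theorem}

We first show that the probes detect descent even where the derivative in the angle vanishes.

\begin{lemma}\label{lem:probe}
Suppose that $x_{ij}+t^*\in[0,2]$, that $G_{ij}t^*<0$, and that $\pi2^{-L}\le|t^*|\le|G_{ij}|/(2\lambda)$. Then some probe lowers the energy by at least $|G_{ij}t^*|/8$.
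\end{lemma}

\begin{proof}
The probes come in both signs. By the symmetries of the cosine, we may thus assume that $\vartheta=\theta_{ij}\in[0,\pi]$ and $t^*>0$. An angle step $\omega\in[0,\pi-\vartheta]$ raises $x_{ij}$ by
\[
t(\omega)=2\sin(\vartheta+\omega/2)\sin(\omega/2).
\]
This function is increasing and is at most $\omega$. Let $t(\omega^*)=t^*$. Then $\pi2^{-L}\le\omega^*\le\pi$, so some probe has a step $\omega\in[\omega^*/2,\omega^*]$. The sine is concave and nonnegative on $[0,\pi]$, so each sine in $t(\omega)$ is at least half of its value at $\omega^*$. Hence $t=t(\omega)$ lies in $[t^*/4,t^*]$. By \eqref{eq:f}, the energy falls by $|G_{ij}t|-\lambda t^2\ge|G_{ij}t|/2\ge|G_{ij}t^*|/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction that every round starts with
\begin{equation}\label{eq:invariant}
a\ge0,\qquad\opt(a)\le1,\qquad f_{\bar a}(x)\le2,
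\end{equation}
where $x$ belongs to the incumbent. This holds in the first round, because $0\le a_{ij}\le1/n$ and $x$ is the identity matrix. Under \eqref{eq:invariant}, a permutation that uses a clipped entry has $\bar a$-cost at least $2\ge\opt(a)+1$. Consequently $\opt(\bar a)=\opt(a)$. Moreover, if $a$ has gap at least $1$, then so has $\bar a$, with the same optimum.

\emph{Length of a round.} Each replacement lowers the true energy by more than $\eta/2-2\eta/8=\eta/4$. Since $0\le f_{\bar a}(x)\le2$, there are at most $8/\eta=128\lambda^3$ replacements. When the round ends, no probe lowers the true energy by more than $\eta/2+2\eta/8<\eta$.

\emph{The last incumbent of a round.} Let $G$ be the gradient of $f_{\bar a}$ at this point. From $f_{\bar a}(x)\le2$ we get $|r_i-1|,|s_j-1|\le\sqrt{4/\lambda}\le1/4$. Hence $x_{ij}\le5/4$ and $|G_{ij}|\le2+\lambda/2\le\lambda$. By \eqref{eq:constants}, we also have $\pi2^{-L}\le8\eta/\lambda\le\gamma/(2\lambda)$. We claim that, for all $i$ and $j$,
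\begin{equation}\label{eq:kkt}
G_{ij}\ge-\gamma,\qquad G_{ij}x_{ij}\le\gamma x_{ij}+8\eta .
\end{equation}
If $G_{ij}<-\gamma$, Lemma~\ref{lem:probe} with $t^*=\gamma/(2\lambda)$ gives a decrease larger than $\eta$, which is impossible. The second inequality is clear if $G_{ij}\le\gamma$ or if $x_{ij}<\pi2^{-L}$. In the remaining case we must have $x_{ij}<\gamma/(2\lambda)$, since otherwise $t^*=-\gamma/(2\lambda)$ gives a decrease larger than $\eta$. The lemma then applies with $t^*=-x_{ij}$ and gives $G_{ij}x_{ij}\le8\eta$. This proves the claim. Summing it,
\[
\ip Gx\le\tfrac54n\gamma+8\eta n^2\le\tfrac1{24}.
\]

\emph{The prices are almost optimal.} Put $D=\sum_iu_i+\sum_jv_j$. By \eqref{eq:prices},
\[
\ip Gx=\ip{\bar a}x-D+\|y\|^2/\lambda\ge f_{\bar a}(x)-D .
\]
Summing $G_{ij}\ge-\gamma$ along an optimal permutation gives $D\le\opt(a)+\frac1{32}$. Together with Lemma~\ref{lem:dual}(i) for $B=2$, this yields
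\begin{equation}\label{eq:chain}
\opt(a)-\tfrac18\;\le\;f_{\bar a}(x)\;\le\;D+\tfrac1{24}\;\le\;\opt(a)+\tfrac7{96}.
\end{equation}

\emph{The next round.} Let $a'$ be the updated matrix. By \eqref{eq:kkt}, $a'_{ij}\ge4(G_{ij}+\gamma)\ge0$. Every permutation satisfies
\begin{equation}\label{eq:scale}
a'(\sigma)=4\big(a(\sigma)-D+\tfrac1{32}\big),
\end{equation}
so \eqref{eq:chain} gives $\opt(a')\le4(\frac18+\frac1{24}+\frac1{32})<1$. If $a_{ij}\le2$, then $a'_{ij}=4(G_{ij}+\gamma)$, and otherwise $\bar a_{ij}=2$. In both cases the new clipped cost satisfies $\bar a'_{ij}\le\bar a_{ij}+4(G_{ij}+\gamma)$. Therefore
\[
f_{\bar a'}(x)\le f_{\bar a}(x)+4\big(\tfrac1{24}+\tfrac5{128}\big)\le1+\tfrac7{96}+\tfrac{31}{96}<2 .
\]
This proves \eqref{eq:invariant} for the next round.

\emph{Decoding.} By \eqref{eq:scale}, each update keeps the optimal plan $\sigma$ and multiplies the gap by four. During round $R$, the gap of $a$ is at least $4^{R-1}\Delta/(2nW)\ge1$, so $\bar a$ has gap at least $1$. At the end of that round, Lemma~\ref{lem:dual}(ii) and \eqref{eq:chain} give
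\[
1-x_{i\sigma(i)}\le\tfrac7{96}+\tfrac{9n}{\lambda}=\tfrac{34}{96}<\tfrac38 .
\]
Thus $x_{i\sigma(i)}>5/8\ge r_i/2$ for every $i$, and decoding returns $\sigma$.
\end{proof}

The guarantee comes from the probes and the rescaling. The ordinary DE trials may speed up a round, but the proof does not rely on them. It holds for every choice of mutation and crossover parameters.

\subsection{Ties and finite shots}

Neither a gap nor a promise on the estimates is needed on an ideal device.

\begin{corollary}\label{cor:all}
Let $c$ be any market with $|c_{ij}|\le W$, let $0<\mu\le W$ and $0<\delta<1/2$, and let $P$ be polynomial in $n$. With probability at least $1-2\delta$, Algorithm~\ref{alg:de}, applied to a random perturbation of $c$, returns a plan whose log-profit is within $\mu$ of the optimum. It uses $R=O(\log(nW/(\mu\delta)))$ rounds and $\operatorname{poly}(n)\,R\log(R/\delta)$ shots in total.
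\end{corollary}

\begin{proof}
Round each entry to the nearest multiple of $\mu/n$. An optimal plan of the rounded matrix is within $\mu$ of optimal for $c$. Let $J=\lceil n^2/\delta\rceil$, and add $\mu w_{ij}/(n^2J)$ to each entry, with the $w_{ij}$ independent and uniform in $\{1,\dots,J\}$. This changes the difference between two plans by less than $\mu/n$, so it only breaks ties.

The isolation lemma \cite{mvv} states that any nonempty family of subsets of an $n^2$-element set has a unique member of least $w$-weight with probability at least $1-n^2/J$. Apply it to the optimal plans of the rounded matrix. With probability at least $1-\delta$, the perturbed matrix has gap at least $\mu/(n^2J)$. Its entries are bounded by $2W$, so Theorem~\ref{thm:main} applies with the stated $R$.

In both measurement settings of \eqref{eq:ham}, the outcomes have size $O(\lambda N^3)=O(n^4)$. By Hoeffding's inequality, $O(n^{14}\log(1/\delta'))$ fresh shots give an error of at most $\eta/8$, except with probability $\delta'$. A union bound over the $\operatorname{poly}(n)R$ estimates completes the proof.
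\end{proof}

\section{Arbitrage with five crypto-currencies}\label{sec:five}

Theorem~\ref{thm:many} is informative for large $n$. An exact count shows that the obstruction is already present in the largest case treated in \cite{carrascal}, and that it extends to non-diagonal Hamiltonians. Let
\[
\Gamma_n=\sum_{j=2}^n\binom nj(j-1)!\;\ge\;(n-1)!
\]
be the number of directed cycles on $n$ currencies. The proof applies to the Hessian a known degree argument for linear matrix inequalities \cite{helton}.

\begin{theorem}\label{thm:count}
Consider any exact encoding with $d$ parameters. For all but at most $d$ of the cycles $C$, there is a nonempty open set of markets in which $C$ is the only profitable cycle and the no-trade point $\theta_{\mathrm{id}}$ is a trap. If the encoding is regular, this trap is a strict local minimum. In particular, an exact encoding without traps needs $d\ge\Gamma_n$.
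\end{theorem}

\begin{proof}
Making no trade is optimal on the set $K$ of markets in the box with $c(C)\ge0$ for all cycles $C$. The market $c^\circ$ in which every trade costs $1/2$ is interior to $K$. The gradient and the Hessian $M(c)$ at $\theta_{\mathrm{id}}$ are affine in $c$. The gradient vanishes on $K$, hence everywhere, and $M(c)\succeq0$ on $K$.

For each $c\in K$, the point $c^\circ$ is a proper convex combination of $c$ and a point of $K$. So $M(c)$ annihilates $\ker M(c^\circ)$ for $c\in K$, and then for all $c$ because $M$ is affine. Let $V$ be the orthogonal complement of this kernel, and put $\chi(c)=\det(M(c)|_V)$. This is a nonzero polynomial of degree at most $d$.

For a cycle $C$, let $F_C$ consist of the markets in the open box with $c(C)=0$ and $c(C')>0$ for every other cycle $C'$. This set is relatively open in the hyperplane $c(C)=0$. It contains the market with cost $0$ on $C$ and $1/2$ on all other trades. If $\chi$ vanishes on $F_C$, then the linear form $c(C)$ divides $\chi$. These forms are pairwise non-proportional, so this happens for at most $d$ cycles.

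For any other cycle, $M(c)|_V\succ0$ at some $c\in F_C$, and hence in a neighbourhood of $c$. The nearby markets with $c(C)<0$ form the required open set. Finally, if $E_0$ is the ground energy at $c^\circ$, then $w^{\mathsf T}M(c^\circ)w=2\bra{\partial_w\psi}(H(c^\circ)-E_0)\ket{\partial_w\psi}$. For a regular encoding this is positive when $w\ne0$, so $V=\mathbb R^d$.
\end{proof}

For five currencies, $\Gamma_5=10+20+30+24=84$. The 25-qubit circuit of Section~\ref{sec:qubo} has 50 parameters, so it has spurious strict local minima on open sets of markets. Every other exact encoding with 50 parameters also has traps. The encoding of Section~\ref{sec:encoding} has none, with 8 qubits and 25 parameters. Table~\ref{tab:resources} compares the two circuits. The saving in qubits costs a factor of less than eight in CNOT gates.

\begin{table}[ht]
\centering
\caption{Circuit sizes before routing. Each entry gives the circuit of \cite{carrascal} first and ansatz \eqref{eq:ansatz} second.}
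\label{tab:resources}
\begin{tabular}{|c|c|c|c|}
\hline
Currencies & Qubits & Parameters & CNOT gates\\
\hline
3 & 9 / 6 & 18 / 9 & 9 / 32\\
4 & 16 / 6 & 32 / 16 & 16 / 32\\
5 & 25 / 8 & 50 / 25 & 25 / 128\\
100 & 10000 / 16 & 20000 / 10000 & 10000 / 32768\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:conclusion}

The local minima of arbitrage VQE are a property of exact encodings. With an Ising Hamiltonian, every rate-independent ansatz of polynomial size has exponentially many traps in some market. Letting the minimizer move with the rates removes all traps and reduces the qubits from $n^2$ to $2\lceil\log_2n\rceil+2$. On this encoding, a safeguarded DE converges in every market, with a number of generations that is polynomial in $n$ and logarithmic in the inverse precision.

The result has three limits. The constants and the exponent in the shot bound are far too large for present hardware, and we report no experiments. The energy \eqref{eq:f} can be evaluated classically and the model is an assignment problem, so the theorems establish trainability and not quantum advantage. The convergence guarantee also does not extend to the NP-hard variant that asks for a single best cycle. Natural next steps are to lower the shot count and to decide whether the lower bounds extend to circuits that depend on the rates.

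\end{document}
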